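\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amsfonts,amssymb,cite}
\usepackage[margin=2.3cm]{geometry}

\def\e{{\rm e}}
\def\d{\partial}
\def\eps{\varepsilon}
\def\Div{\mathop{\rm div}\nolimits}
\def\Ric{\mathop{\rm Ric}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\half{{\textstyle\frac12}}
\def\cE{{\cal E}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\Large\bf On the least negative energy of thin-shell wormholes
in scalar-tensor gravity}

\begin{center}\parbox{15.5cm}{\small
We prove that a static, mirror-symmetric thin-shell wormhole of any shape and
topology has a negative shell energy density somewhere in any ghost-free
scalar-tensor theory, and we bound the amount of negative energy from below.
With a nonzero scalar charge, the unique minimizer at fixed mass, charge and
throat area is the spherical wormhole cut from Fisher's solution. A scalar
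potential and bulk matter obeying the null energy condition are allowed, the
mass and charge being then defined as extreme fluxes. The proof rests on a new
sharp Minkowski inequality that includes the scalar charge.}
\end{center}

\bigskip

Bronnikov and Starobinsky have shown \cite{BS09} that in a ghost-free
scalar-tensor theory (STT) with a massless scalar field, a wormhole glued from
two identical static, spherically symmetric vacuum regions has a shell of
negative surface energy density. Their note complemented the no-go theorem
of \cite{BS07} and answered a claim made for the Brans-Dicke theory
\cite{ERS}. Bronnikov and Skvortsova \cite{BSk} later admitted a potential,
matter obeying the null energy condition (NEC), and unequal sides. Both
results determine only a sign, and both assume spherical symmetry.

Without this symmetry the total energy of the shell can be positive, as
Mazharimousavi and Halilsoy found for deformed throats \cite{MH}. It is
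therefore natural to ask whether a deformation can reduce the {\it negative
part\/} of the energy. The closest answer known to us is the static Minkowski
inequality. It originates with Brendle, Hung and Wang \cite{BHW} and was
developed for vacuum by Wei, McCormick, and Harvie and Wang \cite{Wei,McC,HW}.
Harvie \cite{Har} extended it to matter obeying the strong energy condition.
For a boundary of area $4\pi R^2$ that minimizes area among the surfaces
enclosing it, with lapse $N$, mean curvature $H$ and total mass $m$, it reads
\begin{equation}\label{known}
  \frac1{8\pi}\int NH\,dA\ \ge\ R-2m .
\end{equation}
This inequality does not involve the scalar charge. It is never attained when
the charge is nonzero, and it gives no information if $R\le 2m$, as happens
for some of the wormholes of \cite{BS09}.

In this note we find the optimal bound with a scalar charge, for an arbitrary
boundary and assuming only the NEC. It shows that the wormholes of \cite{BS09}
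are the least exotic ones among all shapes. As in \cite{BHW,Wei,McC,HW,Har},
we follow the integral in (\ref{known}) along the inverse mean curvature flow.
The idea of using a conserved flux along this flow goes back to Jang's work on
charged black holes \cite{Jang}. What is added here is the scalar term with
its exact constant, an estimate for the weak flow that needs no energy
condition beyond the NEC, and the description of the equality case.

We work first in the Einstein frame,\footnote{We put $8\pi G=c=1$ and write
$z_\pm=\max(\pm z,0)$. The mass $m$ has the dimension of length, the
Schwarzschild radius being $2m$. The operators $\nabla$, $\Delta$, $\Div$ and
the tensor $\Ric$ refer to the spatial metric $g$, and $X(h)=X\cdot\nabla h$.
Integrals without a domain are taken over $M$.} where a static scalar field
$\psi$ is canonical and has an arbitrary potential $V(\psi)$, and the metric is
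\begin{equation}\label{ds}
  ds^2=N^2d\tau^2-g_{ij}\,dx^idx^j .
\end{equation}
By an {\it exterior\/} we mean a connected 3-manifold $M$ that is the union of
a compact set and one asymptotically flat end, and has a smooth nonempty
boundary $\Sigma$ with any number of components. The fields $g$, $N>0$ and
$\psi$ are smooth up to $\Sigma$. In the end, $g_{ij}-\delta_{ij}$, $N-1$ and
$\psi-\psi_\infty$ are $O(|x|^{-\delta})$ for some $\delta>0$, and their first
and second derivatives decay one and two powers faster. The functions
$\Delta N$ and $\Div(N\nabla\psi)$ are assumed integrable. Consider the tensor
\begin{equation}\label{S}
  S=\Ric-\frac{\nabla^2N}{N}+\frac{\Delta N}{N}\,g-d\psi\otimes d\psi .
\end{equation}
For a unit vector $v$, the Einstein equations identify $S(v,v)$ with the
stress-energy tensor of matter contracted twice with the null vector
$N^{-1}\d_\tau+v$; the potential drops out. Thus the NEC gives $S\ge0$. We
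assume this of every exterior, and it is all that the proof will take from the
field equations.

Let $\nu$ be the unit normal of $\Sigma$ pointing into $M$, and let $H$ be the
corresponding mean curvature, equal to $2/r$ for a Euclidean sphere. We choose
the sign of $\psi$ so that $\int_\Sigma N\d_\nu\psi\,dA\ge0$, and define the
mass $m$ and the scalar charge $q$ by
\begin{equation}\label{mq}
\begin{aligned}
  4\pi m&=\int_\Sigma\d_\nu N\,dA+\int(\Delta N)_+\,dV,\\
  4\pi q&=\Big[\int_\Sigma N\d_\nu\psi\,dA
           -\int\big(\Div (N\nabla\psi)\big)_-\,dV\Big]_+ .
\end{aligned}
\end{equation}
So $m$ is the largest Komar mass of a surface enclosing $\Sigma$, and $q$, when
positive, is the smallest scalar flux divided by $4\pi$. If $V=0$ and matter is
absent or traceless, then $\Delta N\ge0$ and $\Div(N\nabla\psi)=0$. In this
case $m$ and $q$ are the usual quantities read off at infinity,
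$N\simeq1-m/|x|$ and $\psi\simeq\psi_\infty-q/|x|$. Lastly, the throat area
$4\pi R^2>0$ is the infimum of the areas of closed $C^1$ surfaces enclosing
$\Sigma$, including $\Sigma$ itself.

The model exterior is a region $r\ge r_0>2k$ of Fisher's solution \cite{Fish},
\begin{equation}\label{F}
\begin{aligned}
  &ds^2=P^ad\tau^2-P^{-a}dr^2-P^{1-a}r^2d\Omega^2,\qquad
   \psi=\psi_\infty+\frac{q}{2k}\ln P,\\
  &P=1-\frac{2k}{r},\qquad k=\sqrt{m^2+q^2/2},\qquad a=\frac mk .
\end{aligned}
\end{equation}
A sphere of constant $r$ has $\int NH\,dA=8\pi(r-k-m)$. Accordingly, for $q>0$
we put
\begin{equation}\label{Y}
  Y(R)=r-k-m,\quad\text{where $r>2k$ solves}\quad
  r^{1+a}(r-2k)^{1-a}=R^2 ,
\end{equation}
and for $q=0$ we put $Y(R)=R-2m$. In both cases $Y$ increases strictly, and
$Y/R\to1$ as $R\to\infty$. For $q>0$ we have $Y>k-m>0$, and the weighted
inequality of arithmetic and geometric means gives $Y>R-2m$. Our main
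statement is as follows.

\medskip\noindent
{\it Every exterior satisfies
\begin{equation}\label{main}
  \frac1{8\pi}\int_\Sigma NH_+\,dA\ \ge\ Y(R),
\end{equation}
and the left-hand side is strictly greater than $\sqrt{m^2+q^2/2}-m\ge0$. If
$q>0$, equality in {\rm(\ref{main})} holds if and only if the exterior is a
region $r\ge r_0$ of Fisher's solution {\rm(\ref{F})}.}
\medskip

Before proving it, let us apply it to wormholes. Following the cut-and-paste
method \cite{V89}, we join two exteriors along boundaries on which the induced
metric, the lapse and $\psi$ agree. By Israel's conditions \cite{Isr}, static
observers measure the surface energy density $\sigma=-(H_1+H_2)$. The amount
of negative energy, referred to the time $\tau$, is
$\cE=\int_\Sigma N\sigma_-\,dA$. A mirror-symmetric wormhole has $H_1=H_2$, so
that
\begin{equation}\label{E}
  \cE\ \ge\ 16\pi\,Y(R),\qquad \cE\ >\ 16\pi\Big(\sqrt{m^2+q^2/2}-m\Big).
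\end{equation}
In ordinary units the first bound is $2Yc^4/G$. For $q>0$ it is attained
exactly by the wormholes of \cite{BS09}. Mirror symmetry may be replaced by the
weaker condition $H_1H_2\ge0$, which gives $\sigma_-=(H_1)_++(H_2)_+$. If the
lapse tends to $N_i$ in the $i$th end, and $Y_i$ is computed there with the
lapse $N/N_i$, we obtain $\cE>0$ and
\begin{equation}\label{E2}
  \cE\ \ge\ 8\pi\,(N_1Y_1+N_2Y_2).
\end{equation}
This covers all spherically symmetric wormholes with two flat ends, since
there each $H_i$ is constant and hence positive.

We now turn to the proof. Fill in $\Sigma$ by any compact region, for example
a copy of $M$ with its end capped off. Huisken and Ilmanen \cite{HI} construct
a locally Lipschitz function $u\ge0$ on $M$, vanishing on $\Sigma$ and tending
to infinity in the end, which solves $\Div(\nabla u/|\nabla u|)=|\nabla u|$ in
a weak sense. The equation holds classically wherever $u$ is smooth and
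$\nabla u\ne0$. We need two further facts from \cite{HI}.

(i) Along a sequence $\eps\to0$, $u$ is the locally uniform limit of smooth
functions $u_\eps\ge-\eps$. They are defined on domains exhausting $M$, vanish
on $\Sigma$, and obey
\begin{equation}\label{reg}
  \Div X=W,\qquad W=\sqrt{|\nabla u_\eps|^2+\eps^2},\qquad X=\nabla u_\eps/W .
\end{equation}
Their gradients are uniformly bounded on compact subsets of $M$, up to
$\Sigma$. For each $t$, the sets $\{u_\eps\le t\}$ eventually stay in a fixed
compact set (Theorem 3.1 and Lemmas 3.4, 3.5).

(ii) For $t>0$ the $C^1$ surface $\d\{u<t\}$ encloses $\Sigma$ and has area
$4\pi R_0^2\e^t$ with a constant $R_0$, so that $R_0\ge R$. After rescaling,
these surfaces tend to a round sphere in $C^1$, and
$u-2\ln(|x|/R_0)\to0$ at infinity (Theorem 1.3, Lemma 1.6, and Section 7,
Lemma 7.1).

The first step is a pointwise calculation for (\ref{reg}). Put
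\[
  s=\eps/W\in(0,1],\qquad \Pi=g-X\otimes X,\qquad
  B=W^{-1}\,\Pi^{1/2}(\nabla^2u_\eps)\,\Pi^{1/2}.
\]
Since $|X|^2=1-s^2$, the tensor $\Pi$ has eigenvalues $1,1,s^2$.
Differentiation gives $\nabla X=\Pi\,\nabla^2u_\eps/W$ and
$\nabla W=(\nabla^2u_\eps)X$. Therefore
\[
  \tr B=W,\qquad \tr\big[(\nabla X)^2\big]=|B|^2,\qquad
  \nabla_XX=-\Pi\nabla s/s,\qquad WB(X,X)=-\eps X(s).
\]
Expanding $|B-\half W\Pi|^2\ge0$, we find
\begin{equation}\label{B}
  |B|^2\ \ge\ \half W^2+\eps X(s)-\eps^2/4 .
\end{equation}
Now introduce the vector field
\begin{equation}\label{Z}
  Z=N\nabla u_\eps-N\nabla_XX-\Pi\nabla N .
\end{equation}
The divergences of its three parts are
\begin{align*}
  \Div(N\nabla u_\eps)&=WX(N)+NX(W)+NW^2,\\
  \Div(N\nabla_XX)&=\nabla N\cdot\nabla_XX+N\big[X(W)+|B|^2+\Ric(X,X)\big],\\
  \Div(\Pi\nabla N)&=\Delta N-WX(N)-\nabla^2N(X,X)-\nabla N\cdot\nabla_XX .
\end{align*}
Together with (\ref{S}) they give
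\begin{equation}\label{divZ}
  \Div Z=2\nabla u_\eps\cdot\nabla N
   +N\big[W^2-|B|^2-S(X,X)-X(\psi)^2\big]-s^2\Delta N .
\end{equation}
Let $\lambda=\lambda(u_\eps)$ be any smooth function of $u_\eps$, and put
$Q=X(\psi)-\lambda W$. Completing the square and using (\ref{B}) and $S\ge0$,
we obtain
\begin{equation}\label{div2}
\begin{aligned}
  \Div Z\le{}&2\nabla u_\eps\cdot(\nabla N-\lambda N\nabla\psi)
      +(\half+\lambda^2)NW^2-NQ^2\\
      &-s^2\Delta N-\eps NX(s)+\eps^2N/4 .
\end{aligned}
\end{equation}
We also need three components of $Z$. Directly from (\ref{Z}),
\begin{align}
  Z\cdot\nabla u_\eps&=N|\nabla u_\eps|^2+\eps NX(s)-\eps sX(N),\label{Zu}\\
  Z\cdot\nabla s&=\frac{\eps N}{s}X(s)+\frac Ns\Pi(\nabla s,\nabla s)
       -\Pi(\nabla N,\nabla s)
     \ \ge\ \frac{\eps N}{s}X(s)-\frac{s|\nabla N|^2}{4N}.\label{Zs}
\end{align}
On $\Sigma$ we have $X=\xi\nu$ with $\xi^2=1-s^2$, and (\ref{reg}) reads
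$\nu\cdot\nabla_\nu X+\xi H=W$. Hence $\nu\cdot\nabla_XX=\xi(W-\xi H)$, and
\begin{equation}\label{Zn}
  Z\cdot\nu=\xi^2NH-s^2\d_\nu N\qquad\text{on }\Sigma .
\end{equation}

The second step is to integrate these relations and let $\eps\to0$. The terms
with $s^2$ in (\ref{div2}) and (\ref{Zn}) have no definite sign, and they need
not be small where the flow jumps. We suppress them with the weight
\[
  \eta(s)=1-s^\kappa,\quad 0<\kappa\le\half,\qquad\text{for which}\qquad
  \eta s^2\le\kappa,\quad (1-\eta)W=\eps^\kappa W^{1-\kappa}.
\]
Let $f(t)\ge0$ be smooth and vanish for large $t$. With $f$ and $f'$ evaluated
at $u_\eps$, the divergence theorem for $f\eta Z$ gives
\begin{equation}\label{Gauss}
  f(0)\int_\Sigma\eta\,Z\cdot\nu\,dA=-\int\big[f'\eta\,Z\cdot\nabla u_\eps
      +f\eta\Div Z+f\eta'\,Z\cdot\nabla s\big]\,dV .
\end{equation}
We insert (\ref{div2})--(\ref{Zn}), noting that $\eta'<0$, and keep $\kappa$
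fixed. There are three kinds of error terms.

Those containing $X(s)$ have the form $\eps\,b\,X(G(s))$. Here $b$ equals $fN$
or $f'N$, and $G'$ equals $\eta$ or $\kappa s^{\kappa-2}$. We can choose $G$ so
that $|G|\le s^{\kappa-1}$, that is, $\eps|G|\le\eps^\kappa W^{1-\kappa}$.
After integration by parts using $\Div X=W$, these terms are $O(\eps^\kappa)$
by (i). Next, the terms $\eta s^2\Delta N$, $\eta s^2\d_\nu N$ and
$s|\eta'|\,|\nabla N|^2/N$ contribute at most $c\kappa$, where $c$ depends on
neither $\eps$ nor $\kappa$. Finally, replacing $\eta$ by 1 in the terms of
order $W$, and $W^2$ by $|\nabla u_\eps|^2$, costs $O(\eps^\kappa)$, as do the
remaining terms with an explicit factor $\eps$.

The terms linear in $\nabla u_\eps$ are fluxes. Define
\[
  4\pi m(t)=\int_\Sigma\d_\nu N\,dA+\int_{u\le t}\Delta N\,dV,\qquad
  4\pi q(t)=\int_\Sigma N\d_\nu\psi\,dA+\int_{u\le t}\Div(N\nabla\psi)\,dV .
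\]
Writing $f\nabla u_\eps=-\nabla\int_{u_\eps}^\infty f\,dt$ and integrating by
parts, we see that $\int f\,\nabla u_\eps\cdot\nabla N\,dV$ tends to
$4\pi\int_0^\infty f\,m(t)\,dt$. The term with $\psi$ is treated in the same
way. We now drop the nonnegative term with $Q^2$, let $\eps\to0$, and then let
$\kappa\to0$. With $F=-f'-(\half+\lambda^2)f$, the result is
\begin{equation}\label{L}
  \limsup_{\eps\to0}\int F(u_\eps)N|\nabla u_\eps|^2dV\le
  f(0)\int_\Sigma NH_+\,dA+8\pi\int_0^\infty f\,[m(t)-\lambda q(t)]\,dt .
\end{equation}
For later use, suppose that $\Delta N\ge0$ on $M$ and $f(0)=0$. Then there is
no boundary term, and $s^2\Delta N$ has the favourable sign, so we may take
$\eta\equiv1$ throughout. In that case (\ref{L}) remains true with
$\int fNQ^2dV$ added under the upper limit.

The third step is to adapt $\lambda$ and $f$ to Fisher's solution. Put
$y(t)=Y(R_0\e^{t/2})$. Take $\lambda=q/(2y)$ if $q>0$, and $\lambda=0$ if
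$q=0$. For $q>0$, (\ref{Y}) gives
$y'=r(r-2k)/(2y)=[(y+m)^2-k^2]/(2y)$. Thus in both cases
\begin{equation}\label{ODE}
  y'=(\half+\lambda^2)y+m-\lambda q=(\half-\lambda^2)y+m .
\end{equation}
Let $\theta$ be a smooth nonincreasing function equal to 1 for $t\le0$ and to 0
for $t\ge1$. For $L>0$ we take
\[
  f(t)=w(t)\,\theta(t-L),\qquad
  w(t)=\exp\Big[-\int_0^t(\half+\lambda^2)\,dt'\Big].
\]
Then $f(0)=1$ and $F=-w\,\theta'(t-L)\ge0$, and (\ref{ODE}) becomes
$(fy)'=f(m-\lambda q)-Fy$. Since $F\ge0$, the integral on the left of
(\ref{L}) is a Dirichlet integral of a function of $u_\eps$, and so it is lower
semicontinuous under uniform convergence. Consequently,
\begin{equation}\label{def}
  \int_\Sigma NH_+\,dA-8\pi y(0)\ \ge\ D_L
    +8\pi\int_0^\infty f\,\big[m-m(t)+\lambda\,(q(t)-q)\big]\,dt,
\end{equation}
where
\[
  D_L=\int F(u)N|\nabla u|^2\,dV-8\pi\int_0^\infty Fy\,dt .
\]
By (\ref{mq}), $m(t)\le m$, and $q(t)\ge q$ whenever $\lambda\ne0$. So the last
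integrand in (\ref{def}) is nonnegative.

It remains to let $L\to\infty$. Since $\lambda=O(\e^{-t/2})$, the product
$w\e^{t/2}$ has a limit $w_\infty>0$, and $\int_0^\infty Fy\,dt\to w_\infty R_0$.
In the coordinates $\tilde x=x/(R_0\e^{L/2})$, the rescaled metric tends to the
flat one, $N\to1$, and $u-L\to2\ln|\tilde x|$ locally uniformly by (ii). Lower
semicontinuity then gives
\[
  \liminf_{L\to\infty}\int F(u)N|\nabla u|^2dV\ \ge\
  -w_\infty R_0\int_{{\mathbb R}^3}\theta'(2\ln|\tilde x|)\,
  \frac{4\,d^3\tilde x}{|\tilde x|^3}=8\pi w_\infty R_0 .
\]
Hence $\liminf D_L\ge0$. As $y(0)=Y(R_0)\ge Y(R)$, this proves (\ref{main}).

The strict bound by $k-m$ follows from (\ref{main}) if $q>0$ or $m<0$. If $q=0$
and $m\ge0$, it says only that $H>0$ somewhere. This is a consequence of the
standard focusing argument behind topological censorship \cite{Gal,FSW} (see
also \cite{BF}), which we recall. Suppose that $H\le0$ on $\Sigma$. Join
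$\Sigma$ to a large coordinate sphere by a curve that is shortest in the optical
metric $g/N^2$. It is the path of a light ray normal to both surfaces, and it
has no interior focal points. At an interior point, consider the wave fronts
emitted outward from $\Sigma$ and inward from the sphere. By the Raychaudhuri
equation and the NEC, their outward mean curvatures are nonpositive and
positive, respectively. But by minimality the first front touches the second
from inside, so its mean curvature is at least as large. This is a
contradiction.

Let us next consider equality in (\ref{main}) for $q>0$. It holds for the
regions $r\ge r_0$ of (\ref{F}), because they are foliated by spheres with
$H>0$ and so their boundary has the least enclosing area. Conversely, assume
equality. Then (\ref{def}) forces $R_0=R$, and $m(t)=m$, $q(t)=q$ for almost all
$t>0$. We have
\[
  4\pi[m-m(t)]=\int_{u>t}(\Delta N)_+\,dV+\int_{u\le t}(\Delta N)_-\,dV,
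\]
and a similar formula for $q(t)-q$. It follows that $\Delta N\ge0$ on $M$, and
that
\begin{equation}\label{harm}
  \Delta N=0,\qquad\Div(N\nabla\psi)=0\qquad\text{in }M_+=\{u>0\}.
\end{equation}
Now split $f=(1-\chi)f+\chi f$, where $\chi(t)\in[0,1]$ is smooth with compact
support in $(0,\infty)$. Apply (\ref{L}) to the first part and its version with
$Q^2$ to the second, and add the results. We recover (\ref{def}) with the extra
term $\limsup_{\eps}\int\chi fNQ^2dV$ on the right. This term is independent of
$L$ for large $L$, so it must vanish. Thus
\begin{equation}\label{Q}
  \int_{t_1\le u_\eps\le t_2}Q^2\,dV\to0\qquad\text{for all }0<t_1<t_2 .
\end{equation}

We claim that (\ref{Q}) makes $\psi$ a function of $u$. Put
\[
  \Psi(t)=\psi_\infty-\int_t^\infty\lambda\,dt',\qquad
  h_\eps=\psi-\Psi(u_\eps),\qquad h=\psi-\Psi(u).
\]
Since $X(u_\eps)=W-\eps s$, we have $X(h_\eps)=Q+O(\eps)$ and
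$\Div(\e^{-u_\eps}X)=O(\eps)$. Let $\zeta(t)$ be smooth with compact support in
$(0,\infty)$. Integrating the divergences of $\zeta\e^{-u_\eps}h_\eps^2X$ and
$\zeta\e^{-u_\eps}X$, we get
\begin{equation}\label{tr}
  \int\zeta'(u_\eps)\,\e^{-u_\eps}h_\eps^2\,W\,dV\to0,\qquad
  \int\zeta'(u_\eps)\,\e^{-u_\eps}\,W\,dV\to0 .
\end{equation}
Let $\zeta$ rise from 0 to 1 with $\zeta'>0$ on $(t_1,t_2)$, stay equal to 1 up
to $L$, and fall monotonically to 0 on $[L,L+1]$. By the second relation, the
measure $|\zeta'|\e^{-u_\eps}W\,dV$ has the same mass on the falling part as on
the rising part, up to $o(1)$. This mass is therefore bounded in the limit by a
constant $c$ independent of $L$. The first relation and lower semicontinuity
now give
\[
  \int_{t_1<u<t_2}\zeta'(u)\,\e^{-u}h^2\,|\nabla u|\,dV\ \le\ c\sup_{u\ge L}h^2 .
\]
The right-hand side tends to zero as $L\to\infty$, so $h\nabla u=0$ almost
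everywhere in $M_+$. On any component of $M_+\cap\{h\ne0\}$, $u$ is then a
positive constant. Such a component has compact closure in $M_+$. The function
$h$ vanishes on its boundary and obeys $\Div(N\nabla h)=0$ inside, which
contradicts the maximum principle. Hence $\psi=\Psi(u)$ in $M_+$. As
$\Psi'=\lambda>0$, the function $u$ is smooth there.

By (ii), $\psi-\psi_\infty=-(q/|x|)(1+o(1))$. Interior estimates for
(\ref{harm}) on rescaled annuli allow us to differentiate this once. So
$|x|\,|\nabla u|\to2$, and distant level sets of $u$ are regular spheres. Let
$(t_0,\infty)$, $t_0\ge0$, be the maximal interval of positive regular values of
$u$. There the flow is classical, and we write $\nu$, $H=|\nabla u|$ and $B$ for
the normal, mean curvature and second fundamental form of the level sets. From
$\d_\nu\psi=\lambda H$ we get $\int_{u=t}NH\,dA=4\pi q/\lambda=8\pi y$. The
identity (\ref{divZ}) holds with $\eps=s=0$, and now $Z\cdot\nu=NH$. Dividing it
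by $H$ and integrating over a level set, we obtain
\[
  y'=(\half-\lambda^2)y+m-\frac1{8\pi}\int_{u=t}\frac NH
       \Big[\,|B-\half H\Pi|^2+S(\nu,\nu)\Big]dA .
\]
Comparison with (\ref{ODE}) shows that the level sets are umbilic and that
$S(\nu,\nu)=0$. Since $S\ge0$, also $S(\nu,\cdot)=0$. In coordinates $(t,x^A)$
carried by the flow,
\[
  g=H^{-2}dt^2+R_t^2\,\gamma,\qquad R_t=R\,\e^{t/2},
\]
where $\gamma$ is a fixed metric of area $4\pi$ on the sphere. The equation for
$\psi$ says that $NH\lambda R_t^2$ is independent of $t$. Its limit at infinity
is $q$, so
\begin{equation}\label{NH}
  NH=2y/R_t^2 .
\end{equation}
The Codazzi equation and (\ref{NH}) give $\Ric(\d_t,\d_A)=\half\d_A\ln N$,
while
\[
  N^{-1}\nabla^2N(\d_t,\d_A)=\d_t\d_A\ln N-\half\d_A\ln N .
\]
Thus $S(\d_t,\d_A)=0$ means that $\d_A\ln N$ is proportional to $\e^t$. Because
$N\to1$, it vanishes, and $N=N(t)$. The flux $4\pi m$ of $N$ then gives
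$(\ln N)'=m/(2y)$. The Gauss equation at infinity, where $R_tH\to2$, shows that
$\gamma$ has unit curvature. These relations determine $N$, $H$ and $\psi$ as
functions of $t$, and (\ref{F}) satisfies the same relations. So $\{u>t_0\}$ is
an open Fisher region, and $|\nabla u|$ has a positive limit as $t\to t_0$.

If $t_0$ were positive, there would be critical points with $u=t_0$, and they
would lie outside the closure of $\{u>t_0\}$. Each of them would be a local
maximum of $\psi$. By the strong maximum principle these points would form an
open set, which is also closed. This is impossible, so $t_0=0$. Suppose,
finally, that $M_+$ has a boundary point $p$ off $\Sigma$. Then
$\nabla\psi(p)\ne0$, so near $p$ the spheres $u=t$ are level surfaces of $\psi$
that converge smoothly as $t\to0$, with mean curvature bounded away from zero.
Pushing them inward near $p$ lowers their area $4\pi R^2\e^t$ by a fixed amount.
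For small $t$ this contradicts the definition of $R$. Hence
$M_+=M\setminus\Sigma$, and the proof is complete.

We can now pass to the Jordan frame of a general STT, with the Lagrangian
\begin{equation}\label{LJ}
  L_{\rm J}=\frac12\Big[\phi\,{\cal R}+\frac{\omega(\phi)}{\phi}(\d\phi)^2
       -2U(\phi)\Big]+L_m ,
\end{equation}
where ${\cal R}$ is the Ricci scalar. Ghosts are absent if $\phi>0$ and
$\omega>-3/2$. The Einstein frame is then given by
\[
  ds^2=\phi\,ds_{\rm J}^2,\qquad d\psi=\pm\sqrt{\omega+3/2}\;d\phi/\phi,\qquad
  V=U/\phi^2 .
\]
The mixed components of the stress-energy tensor in the Jordan frame are
$\phi^2$ times those in the Einstein frame \cite{BS09}, so the NEC is the same
in both. On the shell,
\[
  \sigma_{\rm J}=\phi^{3/2}\sigma,\qquad N_{\rm J}=\phi^{-1/2}N,\qquad
  dA_{\rm J}=\phi^{-1}dA .
\]
Therefore $N_{\rm J}\sigma_{\rm J}\,dA_{\rm J}=N\sigma\,dA$, and $\cE$ does not
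depend on the frame. The bounds (\ref{E}) and (\ref{E2}) thus hold for every
$\omega(\phi)>-3/2$ and every $U(\phi)$, with $m$, $q$ and $R$ evaluated in the
Einstein frame. No assumption on the coupling of the shell to $\phi$ has been
used.

As an example, take a mirror-symmetric vacuum wormhole in the Brans-Dicke
theory, with $\omega$ constant and $U=0$, and let the shell be minimally coupled
to the Jordan metric. We fix $\psi=\sqrt{\omega+3/2}\,\ln\phi$ and for the
moment allow either sign of $q$; the bound depends only on $q^2$. With $p_\bot$
the mean surface pressure, Israel's conditions and the scalar field equation
give
\[
  \sigma=-2H,\qquad p_\bot=H+2\d_\nu\ln N,\qquad
  2\d_\nu\psi=\frac{2p_\bot-\sigma}{\sqrt{4\omega+6}} .
\]
Multiplying the last relation by $N$ and integrating over $\Sigma$, we find that
the far field fixes the total energy of the shell:
\[
  \int_\Sigma N\sigma\,dA=-16\pi y_*,\qquad
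  y_*=\tfrac14\big(q\sqrt{4\omega+6}-2m\big).
\]
If $\sigma\le0$ everywhere, then $\cE=16\pi y_*$. The second bound in (\ref{E})
gives $q\sqrt{4\omega+6}>4k-2m\ge0$, so such a wormhole always has a scalar
charge. The first bound then limits its size:
\begin{equation}\label{BD}
  R^2\ \le\ (y_*+m+k)^{1+a}\,(y_*+m-k)^{1-a},
\end{equation}
with equality exactly for the spherical wormhole with $r_0=y_*+m+k$.

Electromagnetic fields are traceless and obey the NEC. In a massless theory
they are therefore covered by (\ref{E}), with $m$ and $q$ measured at infinity,
although we do not claim the optimal bound at a prescribed electric charge. Two
other limits of the result should be mentioned. For $q=0$ we have not analysed
equality, which is characterized in \cite{HW,Har} under the hypotheses of
(\ref{known}). For two sides whose mean curvatures have opposite signs
somewhere, (\ref{main}) holds on each side but does not by itself bound
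$\sigma_-$.

Finally, the absence of ghosts is essential. If $\omega<-3/2$, the term
$d\psi\otimes d\psi$ enters the Einstein equations with the opposite sign. There
are then mirror-symmetric vacuum wormholes with $H=0$ at the throat and no shell
at all \cite{Br73}, for which $\cE=0$.

\end{document}
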